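# Asymptotic normality of sample space–time covariances: a short proof by comparing two windows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Genton and Sherman proved that the sample covariances of a stationary mixing random field are jointly asymptotically normal. We give a short proof from first principles. Mixing makes the logarithm of the characteristic function of a partial sum asymptotically proportional to the number of summands, whatever the shape of the window. A Taylor expansion on a smaller window then identifies the constant of proportionality. The proof also weakens their moment condition to one that is necessary and sufficient.

## 1. The theorem

Let $Z$ be a strictly stationary, centred random field on $\mathbb Z^d$ with $EZ(0)^4<\infty$ and covariance function $C$. Fix lags $k_1,\dots,k_m$. For finite windows $D_n\subset\mathbb Z^d$, put $D_n(k)=D_n\cap(D_n-k)$ and

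$$\widehat C_n(k)=\frac1{|D_n(k)|}\sum_{x\in D_n(k)}Z(x)Z(x+k).$$

Write $\widehat G_n=(\widehat C_n(k_i))_{i\le m}$, $G=(C(k_i))_{i\le m}$ and $\Delta_n=\sqrt{|D_n|}\,(\widehat G_n-G)$. We use the following hypotheses from Li, Genton and Sherman [9].

**Windows.** Let $\partial D$ be the set of points of $D$ with a nearest neighbour outside $D$. For some $c>0$ and all large $n$,

$$\operatorname{diam}D_n=O(n),\qquad |D_n|\ge cn^d,\qquad |\partial D_n|=O(n^{d-1}).\tag{D}$$

In [9], $D_n=\mathbb Z^d\cap n\mathcal A$ for a bounded nonempty open set $\mathcal A$. The first two conditions are then automatic, and the third is part of their (C2). We discard the finitely many $n$ for which some $D_n(k_i)$ is empty.

**Summability.** The following series converge absolutely, as in (2.1) of [9]:

$$\Sigma_{ij}=\sum_{x\in\mathbb Z^d}\operatorname{cov}\{Z(0)Z(k_i),\,Z(x)Z(x+k_j)\}.\tag{S}$$

**Mixing.** For σ-fields $\mathcal F,\mathcal F'$, let $\alpha(\mathcal F,\mathcal F')$ be the supremum of $|P(A\cap A')-P(A)P(A')|$ over $A\in\mathcal F$ and $A'\in\mathcal F'$. Let $\alpha_b(r)$ be the supremum of this coefficient over the σ-fields generated by $Z$ on two compact convex sets that contain at most $b$ lattice points each and lie at sup-distance at least $r$. The condition is

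$$\sup_b\alpha_b(r)/b=O(r^{-\varepsilon})\quad\text{for some }\varepsilon>d.\tag{C1}$$

**Moments.**

$$\sup_nE\|\Delta_n\|^{2+\delta}<\infty\quad\text{for some }\delta>0.\tag{C3}$$

**Theorem 1.** *Under* (D) *and* (S), *$|D_n|\operatorname{cov}(\widehat G_n)\to\Sigma$. If* (C1) *also holds, then*

$$\Delta_n\Rightarrow N_m(0,\Sigma)$$

*if and only if the variables $\|\Delta_n\|^2$ are uniformly integrable. In particular, this convergence holds under* (C3).

The main theorem of [9], their Theorem 1, is the case where $d=3$, (C3) holds and $\Sigma$ is positive definite. Sections 2 and 3 contain our whole proof. Their other three theorems concern other sampling designs. For completeness, we treat their Theorem 2 at the end of Section 3 and their Theorems 3 and 4 in an independent appendix.

### Previous work

The only proof we know under these hypotheses is that of [9, Lemmas A.1–A.3]. Like the planar variogram result of Guan, Sherman and Calvin [6], it uses Bernstein's method. It takes nested blocks of sides $n^a$ and $n^a-n^\eta$, with $2d/(d+\varepsilon)<\eta<a<1$, and proves a covering lemma for the boundary. It then compares a growing number of blocks with independent copies and applies Lyapunov's theorem to the resulting triangular array.

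Bolthausen's short proof [2] by Stein's method has different hypotheses. It needs a $2+\delta$ moment of each summand, a mixing rate tied to $\delta$, and mixing between a point and an infinite set. Bradley and Tone [3] treat boxes under an additional maximal-correlation condition.

Two ideas used below are classical. Uniform integrability as the criterion for the central limit theorem is due, for strongly mixing sequences, to Denker [4] and Mori and Yoshihara [10]. The use of a fixed number of asymptotically independent pieces appears in Billingsley [1, §19] and, for set-indexed sums, in Goldie and Greenwood [5].

### What is new

The new step is to identify the limit by comparing $D_n$ with the smaller window $D_{\lfloor n/K\rfloor}$. This has three consequences.

1. **The proof is simpler.** It needs no block exponents matched to the mixing rate, no independent copies, no triangular array and no prior central limit theorem. Mixing enters only through a single cut of a set by a hyperplane. One counting inequality replaces the covering lemma.

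2. **Only the stated hypotheses are used.** The proof in [9] applies (C3) to small cubes, although it is assumed only for the windows $D_n$. It also applies (C1) to non-convex unions of blocks. We use (C3) only for the $D_n$, and (C1) only for a cube and a translate of it.

3. **The theorem is stronger.** The moment condition becomes necessary and sufficient, $\Sigma$ may be singular, and the shape of $D_n$ may vary with $n$.

## 2. The central limit theorem

Let $(X_x)_{x\in\mathbb Z^d}$ be real, centred and strictly stationary. Put $\gamma(v)=EX_0X_v$ and assume $\Gamma=\sum_v|\gamma(v)|<\infty$. Let $D_n$ satisfy (D), and write

$$\sigma^2=\sum_v\gamma(v),\qquad S(B)=\sum_{x\in B}X_x,\qquad W_n=\frac{S(D_n)}{\sqrt{|D_n|}}.$$

We need three elementary inequalities. First, expanding the square gives

$$E\,(S(B)-S(B'))^2\le\Gamma\,|B\triangle B'|.\tag{1}$$

Second, $|D\setminus(D-v)|$ is subadditive in $v$, and is at most $|\partial D|$ when $\|v\|_1=1$. Hence

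$$|D\setminus(D-v)|\le\|v\|_1\,|\partial D|.\tag{2}$$

By (2), (D) and dominated convergence,

$$EW_n^2=\sum_v\gamma(v)\frac{|D_n\cap(D_n-v)|}{|D_n|}\longrightarrow\sigma^2.\tag{3}$$

Third, complex random variables $\xi,\zeta$ of modulus at most 1 satisfy the classical bound [7]

$$|E\xi\zeta-E\xi\,E\zeta|\le16\,\alpha(\sigma(\xi),\sigma(\zeta)).\tag{4}$$

For $[0,1]$-valued variables this holds with constant 1, because $\xi=\int_0^1\mathbf 1\{\xi>s\}\,ds$. In general, split the real and imaginary parts into positive and negative parts.

Our mixing assumption is the following.

> **(M)** For all $L,\eta>0$, the $\alpha$-coefficient between $(X_x)_{x\in B}$ and $(X_x)_{x\in B'}$ tends to 0 as $n\to\infty$, uniformly over sets $B,B'$ that satisfy $\operatorname{diam}(B\cup B')\le Ln$ and lie on opposite sides of a coordinate slab of width $\eta n$.

**Proposition 2.** *If* (M) *holds and the variables $W_n^2$ are uniformly integrable, then $Ee^{iW_n}\to e^{-\sigma^2/2}$.*

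**Proof.** Put $N=|D_n|$ and $\varphi(B)=E\exp(iS(B)/\sqrt N)$. By (1) and $ES(B)=0$,

$$|\varphi(B)-\varphi(B')|\le\sqrt{\frac{\Gamma|B\triangle B'|}{N}},\qquad|1-\varphi(B)|\le\frac{\Gamma|B|}{2N}.\tag{5}$$

All sets below have diameter at most $Ln$, where $L$ depends only on (D). Estimates hold for large $n$, with the parameters $\eta,h,K$ fixed. Constants in $O(\cdot)$ do not depend on these parameters, and $o(1)$ refers to $n\to\infty$.

*Step 1: one cut.* If a coordinate hyperplane cuts $B$ into $B_1$ and $B_2$, then

$$\varphi(B)=\varphi(B_1)\varphi(B_2)+o(1),\tag{6}$$

uniformly in $B$ and the hyperplane. To see this, delete the $O(\eta N)$ points of $B_2$ within distance $\eta n$ of the hyperplane. By (5), this changes $\varphi(B)$ and $\varphi(B_2)$ by $O(\sqrt\eta)$. After the deletion, (6) holds by (4) and (M). Since $\eta$ is arbitrary, (6) follows.

*Step 2: unions of tiles.* Fix a small $h>0$ and put $l=\lceil hn\rceil$. Tile $\mathbb Z^d$ by the translates of $T_0=\{1,\dots,l\}^d$ under $l\mathbb Z^d$. By (5), $|1-\varphi(T_0)|\le1/2$, so the principal logarithm defines

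$$\psi=-\frac N{|T_0|}\log\varphi(T_0).$$

Since $|\log z|\le2|1-z|$ in this range, (5) gives $|\psi|\le\Gamma$. Also $\operatorname{Re}\psi\ge0$.

Let $U$ be a union of tiles, of diameter at most $Ln$. The number of its tiles is bounded in $n$, so boundedly many cuts separate them all. By (6) and stationarity,

$$\varphi(U)=\varphi(T_0)^{|U|/|T_0|}+o(1)=e^{-\psi|U|/N}+o(1).\tag{7}$$

*Step 3: windows.* Let $D=D_j$ with $j\le n$, and let $U$ be the union of the tiles $T$ that are more than half filled by $D$. Counting pairs of points in a common tile and using (2),

$$\begin{aligned}|D\triangle U|&=\sum_T\min(|T\cap D|,|T\setminus D|)\le\frac2{l^d}\sum_T|T\cap D|\,|T\setminus D|\\&\le\frac2{l^d}\sum_{\|v\|_\infty<l}|D\setminus(D-v)|\le2^{d+1}dl\,|\partial D|=O(hN).\end{aligned}$$

The map $s\mapsto e^{-\psi s}$ is $\Gamma$-Lipschitz on $[0,\infty)$. So (5) and (7) give

$$\varphi(D_j)=e^{-\psi|D_j|/N}+O(\sqrt h)+o(1)\qquad(j\le n),\tag{8}$$

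with the same $\psi$ for every $j$.

*Step 4: read off $\psi$ from a smaller window.* Fix a large $K$, and take

$$h=K^{-4d},\qquad j=\lfloor n/K\rfloor,\qquad\theta=|D_j|/N.$$

By (D), $\theta$ lies between two positive constant multiples of $K^{-d}$. Thus $\sqrt h=O(\theta^2)$, and (8) says

$$\varphi(D_j)=1-\theta\psi+O(\theta^2)+o(1).$$

On the other hand, $\varphi(D_j)=Ee^{i\sqrt\theta\,W_j}$. Taylor's inequality $|e^{iy}-1-iy+y^2/2|\le y^2\min(1,|y|)$ and (3) give

$$\varphi(D_j)=1-\theta\sigma^2/2+O(\theta\rho(\theta))+o(1),$$

where

$$\rho(t)=\sup_rE\big[W_r^2\min(1,\sqrt t\,|W_r|)\big].$$

Comparing the two expansions yields $\psi=\sigma^2/2+O(\theta+\rho(\theta))+o(1)$. Now apply (8) to $D_n$ itself:

$$Ee^{iW_n}=\varphi(D_n)=e^{-\sigma^2/2}+O(\theta+\rho(\theta))+o(1).$$

By uniform integrability, $\rho(t)\downarrow0$ as $t\downarrow0$. Let $n\to\infty$ and then $K\to\infty$. ∎

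## 3. Proof of Theorem 1

Fix $a\in\mathbb R^m$, and put

$$Y^i_x=Z(x)Z(x+k_i)-C(k_i),\qquad X_x=\sum_ia_iY_x^i.$$

By (S), $\Gamma<\infty$ and $\sigma^2=a^{\mathsf T}\Sigma a$. By (2), $D_n(k_i)$ omits only $o(|D_n|)$ points of $D_n$. Applying (1) to each field $Y^i$ therefore gives

$$a^{\mathsf T}\Delta_n-W_n\to0\quad\text{in }L^2.\tag{9}$$

With (3), this shows that $\operatorname{var}(a^{\mathsf T}\Delta_n)\to a^{\mathsf T}\Sigma a$ for every $a$. The matrix $\Sigma$ is symmetric by stationarity, so $\operatorname{cov}(\Delta_n)\to\Sigma$.

Assume (C1), and let $B,B'$ be as in (M). Put $r=\max_i\|k_i\|_\infty$. The values of $X$ on $B$ and $B'$ are functions of $Z$ on the $r$-neighbourhoods of these sets. Those neighbourhoods lie in two closed cubes of equal side $O(n)$, at distance at least $\eta n-2r$. The mixing coefficient is therefore $O(n^{d-\varepsilon})$, and (M) holds.

If the $\|\Delta_n\|^2$ are uniformly integrable, then so are the $W_n^2$, by (9). Proposition 2 and (9) give

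$$Ee^{ia^{\mathsf T}\Delta_n}\to e^{-a^{\mathsf T}\Sigma a/2}\qquad\text{for every }a.$$

Hence $\Delta_n\Rightarrow N_m(0,\Sigma)$ by Lévy's continuity theorem.

Conversely, suppose this convergence holds. The nonnegative variables $\|\Delta_n\|^2$ then converge in law, and their means converge to the mean $\operatorname{tr}\Sigma$ of the limit. They are therefore uniformly integrable. ∎

### Fixed stations (Theorem 2 of [9])

Here $Z(s,t)$ is observed at a finite set $\mathcal S$ of stations and at times $1,\dots,n$. Let $\mathcal S_i=\mathcal S\cap(\mathcal S-h_i)$ and

$$P_t^i=\frac1{|\mathcal S_i|}\sum_{s\in\mathcal S_i}Z(s,t)Z(s+h_i,t+u_i).$$

The estimator of $C(h_i,u_i)$ is $n^{-1}\sum_{t=1}^{n-u_i}P_t^i$.

**Corollary 3.** *If the series $\Sigma_{ij}=\sum_{t\in\mathbb Z}\operatorname{cov}(P^i_0,P^j_t)$ converge absolutely, then $n\operatorname{cov}(\widehat G_n)\to\Sigma$. If also* (C3) *holds and $Z$ is strongly mixing in time, at any rate, then $\sqrt n(\widehat G_n-G)\Rightarrow N_m(0,\Sigma)$.*

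**Proof.** Repeat the argument with $d=1$, $D_n=\{1,\dots,n\}$ and $Y_t^i=P_t^i-EP^i_t$. The estimator differs from $n^{-1}\sum_{t=1}^nP_t^i$ by $O(1/n)$ in $L^2$, which gives (9). Strong mixing gives (M). ∎

## Appendix. The two kernel theorems of [9]

Nothing above depends on this appendix.

Let $\Pi$ be a Poisson process of intensity $\nu$. Let $f$ be a symmetric, square-integrable kernel with bounded support. The sum $\sum_{x\ne y\in\Pi}f(x,y)$ over ordered pairs has mean $\nu^2\iint f$ and variance

$$v(f)=2\nu^2\iint f^2+4\nu^3\int\Big(\int f(x,y)\,dy\Big)^2dx.\tag{10}$$

This is the standard second-moment formula; see [11]. The two terms come from pairs of pairs that share two points or one point.

### A.1. Poisson sampling (Theorem 4 of [9])

This result goes back to Karr [8]. Conditioning on $Z$ avoids the 28-term expansion in [9] and shows that their moment condition (C3′) is unnecessary.

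Let $Z$ be measurable, centred and strictly stationary on $\mathbb R^d$, independent of $\Pi$, with $EZ(0)^4<\infty$. Assume that $C$ is integrable and that the fourth cumulant function $Q$ satisfies

$$\sup_{x_1,x_2}\int|Q(x+x_1,x,x_2)|\,dx<\infty.$$

Let $A_n=n\mathcal A$ have volume $V$, and let $w$ be a bounded symmetric density. Suppose $\lambda=\lambda_n\to0$ and $\beta=\lambda^dV\to\infty$. Define

$$\widehat C_n(k)=\frac1{\nu^2\beta}\sum_{x\ne y\in\Pi\cap A_n}w\Big(\frac{k-x+y}\lambda\Big)Z(x)Z(y),\qquad M(u)=EZ(0)^2Z(u)^2.$$

**Theorem 4.** *We have $E\widehat G_n\to G$ and $\beta\operatorname{cov}(\widehat G_n)\to\Sigma$, where*

$$\Sigma_{ij}=\nu^{-2}M(k_i)\big(\mathbf 1\{k_i=k_j\}+\mathbf 1\{k_i=-k_j\}\big)\int w^2.$$

*If* (C1) *holds for pairs of translates, with size measured by volume, then $\sqrt\beta\,(\widehat G_n-E\widehat G_n)\Rightarrow N_m(0,\Sigma)$.*

The symbol $I(k_i=\pm k_j)$ in [9, Theorem 4] must be read as this sum of indicators, as in their Lemma A.4. The distinction matters only at lag 0.

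**Proof.** The field is $L^4$-continuous. Indeed,

$$E|Z(u)-Z(0)|^4=E\int_{[0,1]^d}|Z(x+u)-Z(x)|^4dx\to0\qquad(u\to0),$$

by continuity of translations in $L^4$ and dominated convergence. So $C$ and $M$ are bounded and continuous.

Put $A_n(u)=A_n\cap(A_n-u)$. Then $\chi_n(u)=\operatorname{vol}A_n(u)/V\to1$ locally uniformly, and

$$E\widehat C_n(k)=\int w(y)\,(C\chi_n)(k-\lambda y)\,dy\to C(k).$$

Fix $a\in\mathbb R^m$. Symmetrizing gives $F:=\sqrt\beta\,a^{\mathsf T}\widehat G_n=\sum_{x\ne y\in\Pi}f(x,y)$, where

$$f(x,y)=\frac{g(x-y)Z(x)Z(y)}{\nu^2\sqrt\beta}\mathbf 1\{x,y\in A_n\},$$

$$g(u)=\sum_i\frac{a_i}2\Big[w\Big(\frac{u-k_i}\lambda\Big)+w\Big(\frac{u+k_i}\lambda\Big)\Big].$$

The function $g$ is uniformly bounded, and $\int|g|=O(\lambda^d)$. Let $\mu_n(du)=\lambda^{-d}g(u)^2du$. Expand $g^2$ and use that $\int w(y)w(y+z)\,dy\to0$ as $\|z\|\to\infty$. This shows that $\mu_n$ converges weakly to a finite measure $\mu$ on $\{\pm k_i\}$, with $2\nu^{-2}\int M\,d\mu=a^{\mathsf T}\Sigma a$.

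*The conditional mean.* We have

$$E[F\mid Z]=\beta^{-1/2}\int g(u)I(u)\,du,\qquad I(u)=\int_{A_n(u)}Z(y)Z(y+u)\,dy.$$

The integrand of $I(u)$ has covariance function

$$x\mapsto Q(x+u,x,u)+C(x)^2+C(x+u)C(x-u),$$

whose $L^1$ norm is bounded uniformly in $u$. Hence $\operatorname{var}I(u)=O(V)$ uniformly. Minkowski's inequality gives

$$\operatorname{var}E[F\mid Z]=O(\lambda^d).\tag{11}$$

*The conditional variance.* It equals $v(f)$. By Hölder's inequality, the second term in (10) has expectation $O(\beta^{-1}V\lambda^{2d})=O(\lambda^d)$, even with $|f|$ in place of $f$. The first term is

$$2\nu^{-2}\int R_n\,d\mu_n,\qquad R_n(u)=\frac1V\int_{A_n(u)}Z(y)^2Z(y+u)^2dy.$$

Since $ER_n=\chi_nM$, we get $Ev(f)\to a^{\mathsf T}\Sigma a$. With (11), this proves the covariance assertion.

Now assume (C1). For fixed $u$, truncate the integrand of $R_n(u)$ at a high level. This costs little in $L^1$, and the covariances of the truncated integrand vanish at infinity by (4). Hence $R_n(u)\to M(u)$ in $L^1$. The convergence is locally uniform in $u$, by $L^4$-continuity and the locally uniform convergence of $\chi_n$. Also $E|R_n(u)-M(u)|\le2EZ(0)^4$. Therefore

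$$v(f)\to a^{\mathsf T}\Sigma a\quad\text{in }L^1.\tag{12}$$

*Conditional normality.* Partition $\mathbb R^d$ into cubes of fixed side $L$. Let $f_L(x,y)=f(x,y)$ if $x,y$ lie in the same cube and $|Z(x)Z(y)|\le L$, and let $f_L(x,y)=0$ otherwise.

For $n\ge L$, the proportion of $y\in A_n$ for which $y$ and $y+u$ lie in different cubes is $O(\min(1,\|u\|/L))$. Moreover,

$$E\big[Z(0)^2Z(u)^2;\,|Z(0)Z(u)|>L\big]\le2E\big[Z(0)^4;\,Z(0)^2>L\big].$$

So (10) and the weak convergence of $\mu_n$ give

$$\epsilon_L:=\limsup_nEv(f-f_L)\to0\qquad(L\to\infty).\tag{13}$$

Given $Z$, the pair sums $\xi_T$ of $f_L$ over the different cubes $T$ are independent. Let $P=|\Pi\cap T|$ and $H=\sum_{x\ne y\in\Pi\cap T}|g(x-y)|$. Then

$$|\xi_T|\le L\nu^{-2}\beta^{-1/2}H,\qquad H\le\|g\|_\infty P^2,\qquad E[H\mid P]\le P^2L^{-d}\int|g|.$$

Thus $EH^3=O(\lambda^d)$ for fixed $L$. Only $O(V)$ cubes meet $A_n$, so $\sum_TE|\xi_T|^3=O(\beta^{-1/2})\to0$.

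Compare each conditional characteristic function with the Gaussian one of the same variance, using Taylor's formula. Multiplying over $T$ gives

$$\Big|E\Big[e^{i\sum_T(\xi_T-E[\xi_T\mid Z])}\,\Big|\,Z\Big]-e^{-v(f_L)/2}\Big|\le8\sum_TE\big[|\xi_T|^3\mid Z\big].$$

Replacing $f_L$ by $f$ changes each term on the left by at most $v(f-f_L)^{1/2}$. For the second term, this holds because $\sqrt v$ is a seminorm and $s\mapsto e^{-s^2/2}$ is 1-Lipschitz. Hence

$$\limsup_n\big|Ee^{i(F-E[F\mid Z])}-Ee^{-v(f)/2}\big|\le2\sqrt{\epsilon_L}.$$

By (11), (12) and (13), $Ee^{i(F-EF)}\to e^{-a^{\mathsf T}\Sigma a/2}$. ∎

### A.2. Poisson stations at regular times (Theorem 3 of [9])

As printed, this theorem applies only to the zero field, for which it is trivial. Its second displayed hypothesis, taken at $h=0$ and $u=u'=0$, says that

$$J=\sum_{t\in\mathbb Z}E\,Z(0,0)^2Z(0,t)^2<\infty.$$

By stationarity,

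$$\big(EZ(0,0)^2\big)^2\le E\Big(\frac1n\sum_{t=1}^nZ(0,t)^2\Big)^2\le\frac Jn\to0.$$

Replacing the expectations in that hypothesis by covariances does not repair the statement. The conditional mean of $\widehat C_n(h,0)$ given the stations is a Poisson pair sum with a deterministic kernel. If $C(h,0)\ne0$, the first term of (10) bounds its variance below by a positive multiple of $1/(\lambda_n^2|S_n|)$, where $|S_n|$ is the area of the spatial window. The variance therefore diverges under the printed normalization $n|S_n|\lambda_n^2$.
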